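\documentclass[reprint,amsmath,amssymb,prl,twocolumn]{revtex4-1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sat}{\operatorname{sat}}

\begin{document}
\title{Bernoulli statistics of transient silent states in a chaotic circuit with a memristive element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double-barrier memristive device interrupts the chaotic oscillations of Chua's circuit by transient silent states. A single such state has been explained numerically as a slow passage through Hopf bifurcations. We determine the sequence of these states in the full six-dimensional model, without computer assistance. On an open set of parameters with weak loading and a steep Chua diode, every infinite sequence of silent and ordinary scroll visits occurs. The visits are asymptotically independent trials, with an explicit silencing probability that grows quadratically with the detuning. The duration of a silent state is asymptotically deterministic. For an ideal relay diode, almost every trajectory from an open set has a positive Lyapunov exponent and falls silent infinitely often, with nearly the predicted frequency.
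\end{abstract}
\maketitle

Irregular alternation between activity and rest is common in nonlinear systems, from bursting neurons to chemical and electronic oscillators. Slow-fast theory describes a single quiet episode and its delayed end \cite{Kuehn,Neishtadt87}. Whether such episodes return, in which order, and how often are global questions. Electronic circuits are a natural place to study them. Chaos in Chua's circuit has been established through homoclinic orbits \cite{CKM} and by computer-assisted estimates \cite{Galias}. Variants with a switching nonlinearity have been reduced to interval maps \cite{Brown,Misiurewicz}, and a piecewise-smooth model of the double scroll has been treated analytically \cite{Belykh}.

Memory adds new behavior, such as transient chaos caused by a drift across invariant manifolds \cite{DiMarco}. Birkoben \textit{et al.}\ \cite{Birkoben} connected a double-barrier memristive device (DBMD) across Chua's diode and observed transient silent states (TSS) within the chaotic motion. Their numerical bifurcation analysis identified a TSS as motion along a slow manifold that is stable between two Hopf points. They attributed the sequence of TSS to the underlying chaos. To our knowledge, neither the recurrence of TSS nor a law for their sequence has been derived.

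In this letter we prove both for the model of Ref.~\cite{Birkoben}, in a regime of weak loading. Two known ideas enter the proof. One is the square-root singularity of grazing trajectories \cite{Nordmark}. The other is the treatment of capture as a random event decided by a rapidly varying phase \cite{Neishtadt17}, where independence of successive events is commonly argued from phase stretching \cite{NV}. Here we obtain estimates that hold for arbitrarily many successive events.

The circuit and the device obey \cite{Birkoben,Solan}
\begin{subequations}\label{model}
\begin{align}
C_1\dot v_1&=(v_2-v_1)/R-f(v_1)-i_s,\\
C_2\dot v_2&=(v_1-v_2)/R+i_3,\qquad L\dot i_3=-v_2,\\
C_e\dot v_e&=i_s-v_e/R_e(z),\\
C_t\dot v_t&=i_s-i_t(v_t,z),\\
\dot z&=-\mu_s(z)\sinh[(v_r+v_e-V_c)/V_e].
\end{align}
\end{subequations}
The sign of $i_3$ is that of a passive inductor. Chua's diode is $f(v)=m_0v+(m_1-m_0)B_p\sat(v/B_p)$, with $\sat x=(|x+1|-|x-1|)/2$. The Schottky contact has the voltage $v_s=v_1-v_e-v_t$ and carries the current
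\begin{equation}
i_s=I_se^{-\varphi_s(z)-\alpha_f\sqrt{(|v_s|-v_s)/(\alpha_sV_\vartheta)}}\big(e^{v_s/\nu(z)}-1\big).
\end{equation}
We take $\alpha_f\le0$ (barrier lowering), so that $i_s$ is $C^1$ and increasing in $v_s$. The tunnel current is any smooth function with $i_t(0,z)=0$ and $\partial i_t/\partial v_t$ bounded below by a positive constant. All coefficients are smooth in $z$.

The sign $s$ of $v_1$ distinguishes the right lobe ($s=+$, $v_r=0$) from the left lobe [$s=-$, $v_r=(1-z)v_s$]. The set and reset rates $\mu_\pm>0$ have separate activation energies and can be scaled independently. The memory $z$ is confined to $[0,1]$: it stops at an end point while its drift points outward.

Let $\alpha=C_2/C_1>1$ and $\beta=R^2C_2/L<(\alpha+1)^2/4$. Let $k$ be the larger root of $k^2+(1-\alpha)k+\beta-\alpha=0$, and put $\omega^2=k(\alpha-k)$ and $\gamma=1+k$. We measure time in units of $RC_2$ and voltages in units of $V_0=\alpha R(m_0-m_1)B_p/k>0$, and we write
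\begin{equation*}
\alpha(1+Rm_0)=k-\eta m,\qquad \alpha Ri_s/V_0=\eta j,
\end{equation*}
and $b=B_p/V_0$. With $(x,x_2,x_3)=(v_1,v_2,Ri_3)/V_0$,
\begin{subequations}\label{scaled}
\begin{align}
\dot x&=\alpha x_2-k[x-\sat(x/b)]+\eta(mx-j),\\
\dot x_2&=x-x_2+x_3,\quad \dot x_3=-\beta x_2,\quad \dot z=\eta F_s .
\end{align}
\end{subequations}
The limit $\eta\to0$ is taken with $j$, $F_s$ and the equations for $V=(v_e,v_t)$ fixed. Physically, the impedance level of the circuit and the ion mobility are lowered, and the outer equilibria are kept near their Hopf threshold. Small $b$ means a steep inner segment of the diode. The case $b=0$ is the ideal relay, with $\sat(x/b)$ replaced by $s$.

For $|x|>b$, the transfer function from the input $\eta(mx-j)$ to $x-s$ is
\begin{equation*}
\frac{\xi^2+\xi+\beta}{(\xi+\gamma)(\xi^2+\omega^2)}
=\frac{B/2}{\xi-i\omega}+\frac{B^*/2}{\xi+i\omega}+\frac{1-\re B}{\xi+\gamma},
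\end{equation*}
where $B=(k-i\omega)/[k(\gamma+i\omega)]$. Here $\im B<0$ and $\re B=\sqrt{(\alpha+1)^2-4\beta}/(\gamma^2+\omega^2)>0$. Each lobe therefore has affine coordinates $\zeta=re^{i\theta}$ and $\rho$ in which
\begin{subequations}\label{modes}
\begin{align}
h&:=1-sx=r\cos\theta+\rho,\\
\dot\zeta&=i\omega\zeta-s\eta B(mx-j),\\
\dot\rho&=-\gamma\rho-s\eta(1-\re B)(mx-j).
\end{align}
\end{subequations}
A change of lobe shifts the constant input $ks$, and thus acts as
\begin{equation}\label{jump}
\zeta\mapsto\zeta_1+1-\zeta,\qquad \rho\mapsto1-\re\zeta_1-\rho,
\end{equation}
with $\zeta_1=2ikB/\omega-1$. An oscillation that just reaches $x=0$ has amplitude $1$ and lands in the other lobe with amplitude $r_1=|\zeta_1|$. We put $\kappa=\im\zeta_1/r_1>0$ and assume
\begin{equation}\label{A}
r_1<\gamma/(\gamma+\omega).
\end{equation}
This holds, for example, at $(\alpha,\beta)=(9,16)$, where $k=7$, $\omega^2=14$ and $r_1^2=6/13$. It also holds near $(5,9)$, where $k=2$, $\omega^2=6$ and $r_1=1/3$.

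The Jacobian of the $V$ equations is $-\mathrm{diag}(C_e,C_t)^{-1}$ times a symmetric, uniformly positive definite matrix. These equations thus contract the norm $(C_ev_e^2+C_tv_t^2)^{1/2}$, and $V$ stays in a fixed ball while $x$ is bounded. For frozen $(r,z)$, the drive $x=s(1-r\cos\omega t)$ produces a unique periodic response, which is $C^1$ in $(r,z)$. Averaging over it gives, in the slow time $\tau=\eta t$,
\begin{subequations}\label{avg}
\begin{align}
dr/d\tau&=G_s(r,z)=\tfrac12mr\re B+s\re\big(B\langle je^{-i\theta}\rangle\big),\\
dz/d\tau&=H_s(r,z)=\langle F_s\rangle .
\end{align}
\end{subequations}
We require two properties at some value $m=m_*$. Both are verified for explicit devices in the Proposition below.

(R) The solution $(\bar r,\bar z)$ of Eq.~(\ref{avg}) with $s=+$ that starts at $(r_1,1)$ has $H_+<0$ and $\bar z>0$ on an interval $[0,T_2]$. It has $\bar r<1$ except at two times $T_1<T_2$. At $T_1$ it touches $1$ with $\bar r''<0$, and at $T_2$ it crosses $1$ with $\bar r'>0$. With $D_i=\partial\bar r(T_i)/\partial\bar r(0)$, we have $D_2\neq0$. Along the periodic response at $(r_1,1)$, $F_+<0$.

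(L) For $r_1\le r\le1$, we have $G_-(r,1)>0$, and $F_->0$ along the periodic response at $(r,1)$. For $0\le z\le1$, we have $H_-(r_1,z)>0$.

Thus the left lobe amplifies the oscillation and erases the memory. In the right lobe, a trajectory either escapes near $T_1$ or is damped and has to wait until $T_2$.

Put $G_0=G_-(1,1)$ and $E=\partial\bar r(T_1)/\partial m$. Both $D_1$ and $E$ are positive. Indeed, $\bar r$ solves a scalar equation as a function of $z$, $\partial G_+/\partial m>0$, and at $T_1$ derivatives at fixed $z$ and at fixed $\tau$ coincide. We choose
\begin{equation}\label{q}
m=m_*-\lambda\sqrt\eta,\qquad q=\frac{\omega}{4\pi G_0}\Big(\frac{E\lambda}{\kappa D_1}\Big)^2,
\end{equation}
with $\lambda>0$ such that $q<1$.

Fix a small $\varepsilon>0$. Consider a visit to the right lobe during which $(r,z)$ stays within $\varepsilon$ of $(\bar r,\bar z)$, with time counted from the entry. We call it ordinary ($\mathsf O$) if its duration in slow time is within $\varepsilon$ of $T_1$, and silent ($\mathsf S$) if it is within $\varepsilon$ of $T_2$. The letters of the successive visits form the itinerary.

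\textit{Theorem.} Assume (\ref{A}), (R) and (L), and multiply $\mu_-$ by a sufficiently large constant. There is an open set $Q$ of initial states, independent of $\eta$, with the following properties for every small $\varepsilon>0$, all $0<\eta<\eta_0(\varepsilon)$ and all $0\le b<b_0(\varepsilon,\eta)$. Let $P(W)$ be the volume fraction of $Q$ whose itinerary begins with the word $W$.

(i) Every sequence in $\{\mathsf O,\mathsf S\}^{\mathbb N}$ is the itinerary of a trajectory from $Q$.

(ii) For every $n\ge1$ and every word of length $n$ with $l$ letters $\mathsf S$,
\begin{equation}\label{lower}
P(W)\ge(1-\varepsilon)^n\,q^l(1-q)^{n-l}.
\end{equation}

(iii) For $b=0$, also $P(W)\le(1+\varepsilon)^nq^l(1-q)^{n-l}$. Almost every trajectory from $Q$ has an infinite itinerary, in which the lower and upper frequencies of $\mathsf S$ are within $\varepsilon$ of $q$. Its largest Lyapunov exponent is at least $c\,\eta\ln(1/\eta)$, with $c>0$ independent of $\eta$.

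The bounds (\ref{lower}) add up to at least $1-n\varepsilon$. Hence, also for $b>0$, the law of the first $n$ visits is within $n\varepsilon$ of that of independent trials in total variation. In particular, the number of ordinary visits between two TSS is asymptotically geometric.

We prove the theorem first for $b=0$, by following curves of initial states through the lobes. All $o(1)$ terms refer to $\eta\to0$ and are uniform over the curves, and $c,C$ are positive constants. Since $G_s(0,z)=0$, the averaged amplitude stays away from zero on bounded slow times. Thus $\dot\theta=\omega+O(\eta)$, and we use $\theta$ as the independent variable. The equations of each lobe are continued across $x=0$ when needed.

A curve of initial states is called \textit{flat} if it is a Lipschitz graph over the initial amplitude $r_0$ whose tangent, defined almost everywhere, obeys
\begin{equation}\label{flat}
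|\delta\theta|+|\delta\rho|+|\delta V|\le K|\delta r_0|,\quad |\delta z|\le\eta^{1/4}|\delta r_0| .
\end{equation}
The constant $K$ is fixed below. All our curves have $r_0$ near $r_1$. They start at $z=1+O(\eta)$ in the right lobe, and in a compact part of $0<z<1$ in the left lobe.

\textit{Lemma 1.} On bounded slow times, and until $r$ exceeds $1$ by a small fixed amount, $(r,z)$ follows Eq.~(\ref{avg}), stopped at $z=1$, with error $O(\eta)$. For $\tau$ bounded away from zero, $\rho=\eta\rho_1(\theta,r,z)+o(\eta)$, where $\rho_1$ is continuous and periodic in $\theta$. For such $\tau$, the variations along a flat curve at fixed $\theta$ are
\begin{equation}\label{var}
\delta r=[D+o(1)]\delta r_0,\qquad \delta\rho=O(\eta)\delta r_0,
\end{equation}
and $(\delta V,\delta z)=O(\delta r_0)$. Here $D$ is $\partial r(\tau)/\partial r_0$ for the averaged flow. In the left lobe $D\ge c$, and $z=1$ exactly by the time $r$ approaches $1$.

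\textit{Proof.} Disregard the stop at first. With $I=(r,z)$ and $X=(\rho,V)$, the system reads
\begin{equation*}
I'=\eta\mathcal P(\theta,I,X)+O(\eta^2),\quad X'=\mathcal A(\theta,I,X)+O(\eta),
\end{equation*}
with remainders measured in $C^1$. The frozen $X$ equation is triangular with contracting blocks. Its periodic solution $X_*(\theta,I)$ has $\rho=0$. Since $I'=O(\eta)$, contraction gives $X-X_*=O(\eta+e^{-c(\theta-\theta_0)})$. The first claim now follows from first-order averaging, whose error for periodic Lipschitz fields is $O(\eta)$ over times $O(1/\eta)$ \cite{SVM}. The expression for $\rho$ follows from its stable linear equation, whose forcing is $\eta$ times a slowly modulated periodic function, up to $o(\eta)$.

For the variations, contraction gives $|\delta X|\le C(|\delta r_0|+\sup|\delta I|)$. Gronwall's inequality then gives $(\delta I,\delta X)=O(\delta r_0)$, and the $\rho$ equation gives the bound on $\delta\rho$. Consider a window of fixed length beyond $\theta-\theta_0=\eta^{-1/2}$. On it, the coefficients of the variational equation differ by $o(1)$ from the frozen ones, and $\delta I$ changes by $O(\eta)\delta r_0$. Letting the length grow slowly and using contraction, we find $\delta X=\partial_IX_*\,\delta I+o(1)\delta r_0$. Therefore
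\begin{equation*}
\delta I'=\eta\,\partial_I\big[\mathcal P(\theta,I,X_*(\theta,I))\big]\delta I+o(\eta)\delta r_0 .
\end{equation*}
Integration over each period and Gronwall's inequality show that $\delta I$ follows the variational equation of (\ref{avg}) up to $o(1)\delta r_0$. The initial $\delta z$ is negligible by Eq.~(\ref{flat}). This proves Eq.~(\ref{var}).

In the right lobe, (R) implies that the stop acts only for the bounded time in which $V$ relaxes. A stopped motion depends Lipschitz continuously on its integrated drift. The stop thus changes $z$ by $O(\eta)$ and $\delta z$ by $O(\eta)\delta r_0$, which preserves the estimates.

In the left lobe, multiply $\mu_-$ by a large factor $A$. By (L), $z$ reaches $1$ in a slow time $O(1/A)$, with $r=r_0+O(1/A)$ and $D=1+O(1/A)$. Because $F_->0$ there, the arrival is transversal and $z$ remains at $1$. Only the $z$ equation changes at the arrival. In both the exact and the averaged system, this sets $\delta z=0$ and leaves the other variations unchanged. Afterwards $r$ grows to $1$ according to a scalar equation, which keeps $D$ positive. $\square$

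A trajectory that lands near $\zeta_1$ does not return at once. At $\eta=0$ we have $sx=1-\re(\zeta_1e^{i\omega t})-\rho$, with $\rho=(1-\re\zeta_1)e^{-\gamma t}$. By Eq.~(\ref{A}), $\rho>\omega r_1/\gamma$ initially, and $sx$ has positive derivative as long as this holds. Afterwards $sx\ge1-r_1-\omega r_1/\gamma>0$. Both facts persist under small perturbations. The next exit therefore requires $r\ge1-O(\eta)$.

Let $M_n$ be the maximum of $h$ over the turn $|\theta-2\pi n|\le\pi$. After the landing transient, the exit occurs in the first turn with $M_n\ge1$. We call $a=M_n-1$ its overshoot.

Right-lobe curves will have $r_0=r_1+O(\sqrt\eta)$, so that $r=\bar r+O(\sqrt\eta)$. By (R), they exit no later than $T_2+o(1)$, and only in turns with $\bar r\ge1-\eta^{1/4}$. These turns lie at $\tau=T_i+o(1)$. Their number is thus at most some $N=N(\eta)$ with
\begin{equation}\label{N}
N\eta\to0 .
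\end{equation}

\textit{Lemma 2.} The points of such a flat curve, in either lobe, that exit in a given turn form an interval. On it, $0\le a\le C\eta$ and $da/dr_0=D+o(1)$. The part with $a>0$ lands on a flat curve in the other lobe, with $\zeta=\zeta_1+O(\sqrt\eta)$. Its amplitude $\hat r$ satisfies
\begin{equation}\label{root}
\hat r=r_1+\kappa\sqrt{2a}+O(\eta),\qquad \frac{d\hat r}{da}=\frac{\kappa+o(1)}{\sqrt{2a}} .
\end{equation}

\textit{Proof.} Equations (\ref{modes}) and Lemma 1 give $h'=-r\sin\theta+O(\eta)$ and $h''=-r\cos\theta+O(\eta)$. Thus $M_n$ is attained at a unique point $2\pi n+O(\eta)$, and $\delta M_n=[D+o(1)]\delta r_0$. In every turn in which an exit is possible, $|D|\ge c$. Hence $M_n$ is strictly monotone in $r_0$ and cuts the interval of surviving points into at most two intervals. Induction on $n$ proves the first claim.

Since $M_{n-1}<1$ and $r$ changes by $O(\eta)$ per turn, we have $a=O(\eta)$ and $r=1+O(\eta)$ at the exit. The crossing $h=1$ therefore has slope $p=h'=[1+O(\eta)]\sqrt{2a}$ and occurs at $\theta_c=2\pi n-p+O(\eta)$. Switching raises the crossing speed by $2k$, so there is no sliding. Equation (\ref{jump}) gives the landing point $\zeta_1+ip+O(\eta)$, and with it the first formula in (\ref{root}).

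Differentiating $h=1$ gives $\delta\theta_c=-[1+o(1)]\delta a/p$, so $\delta r_0=O(\sqrt\eta)\delta\theta_c$. The landing state thus varies by $\delta\zeta=-i[1+o(1)]\delta\theta_c$, which gives $\delta\hat r=-[\kappa+o(1)]\delta\theta_c$ and the second formula. Its other components obey $(\delta\rho,\delta z)=O(\sqrt\eta)\delta\theta_c$ and $|\delta V|\le[\sup|V'|+o(1)]|\delta\theta_c|$. The new curve is flat, with room to spare, for any fixed $K>(1/r_1+\sup|V'|)/\kappa$. $\square$

The error bounds in Lemma 2 depend only on the flatness and the location of the incoming curve. They do not accumulate over successive crossings.

Near an exit from the left lobe, $z=1$, and Lemma 1 gives
\begin{equation}
M_n-M_{n-1}=[1+o(1)]\Delta,\qquad \Delta=2\pi\eta G_0/\omega .
\end{equation}
For such an exit we put $u=a/\Delta$, so that $0\le u<1+o(1)$. Apart from the two at the ends of the curve, every exit interval is bounded by $M_n=1$ and $M_{n-1}=1$. We call it \textit{full}. Its length is of order $\eta$, and $u$ runs over it from $0$ to $1+o(1)$.

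The right-lobe landing curves produced by Lemma 2, parametrized by $u$, are called \textit{admissible}. On them, the largest value of $h$ near $T_1$ is
\begin{equation*}
1+D_1\kappa\sqrt{2\Delta u}-E\lambda\sqrt\eta+o(\sqrt\eta).
\end{equation*}
This follows from Eq.~(\ref{root}), the $O(\eta)$ accuracy of averaging, and differentiation of the unique maximum of $\bar r$ near $T_1$. Comparison with Eq.~(\ref{q}) yields the capture rule
\begin{equation}\label{rule}
\mathsf S\ \text{ if } u<q-o(1),\qquad \mathsf O\ \text{ if } u>q+o(1).
\end{equation}

We next show that the following value of $u$ is almost uniformly distributed, whatever the past. Divide an admissible curve into right-lobe exit intervals, and divide each of these according to the turn of the next left-lobe exit. We call the resulting $u$ intervals $J$ \textit{branches}. Each branch has one letter and returns as an admissible curve with parameter $\Phi(u)$.

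By Lemma 2, $\Phi'$ is, up to a factor $1+o(1)$, the product of $\kappa\sqrt{\Delta/(2u)}$, $D_i$, $\kappa/\sqrt{2a}$ and $D_-/\Delta$. Here $a$ is the right-lobe overshoot. The factor $D_-$ is the value of $D$ at the exit of the averaged left passage from $(r_1,\bar z(T_i))$. Consequently
\begin{equation}\label{slope}
|\Phi'|^{-1}=[c_i+o(1)]\sqrt{\eta ua}\le C\eta,
\end{equation}
where $c_i>0$ depends only on the letter. On a branch, $u$ varies by $O(\eta)$. So does $\sqrt a$, because $d\hat r/d\sqrt a$ is of order one.

Let $\Lambda=(N\eta)^{-1/2}\to\infty$. A branch is \textit{good} if its left-lobe exit interval is full and both $u$ and $\sqrt a$ are at least $\Lambda\eta$ on it. Then $|\Phi'|$ is constant up to a factor $1+o(1)$, and so
\begin{equation}\label{good}
|\Phi'|^{-1}=[1+o(1)]\,|J| .
\end{equation}
Give each remaining branch the weight $\sup_J|\Phi'|^{-1}$. These branches are of three kinds:
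\begin{itemize}
\item At most $2N$ are not full, each of weight at most $C\eta$.
\item At most $C\Lambda N$ contain a point with $\sqrt a<\Lambda\eta$, each of weight at most $C\eta$.
\item Those containing a point with $u<\Lambda\eta$ have weight at most $C\sqrt\Lambda\,\eta^{3/2}$, and there are at most $CN\eta^{-1/2}$ branches in all.
\end{itemize}
Their total weight is at most $C\Lambda N\eta=o(1)$, by Eq.~(\ref{N}). Their total length is then $o(1)$ as well.

Write $q_{\mathsf S}=q$ and $q_{\mathsf O}=1-q$. Equations (\ref{rule}) and (\ref{good}) now give, for each letter $w$,
\begin{subequations}\label{sums}
\begin{align}
\sum_{J\text{ with letter }w}\sup_J|\Phi'|^{-1}&\le q_w+o(1),\label{up}\\
\sum_{\text{good }J\text{ with letter }w}\inf_J|\Phi'|^{-1}&\ge q_w-d-o(1).\label{down}
\end{align}
\end{subequations}
The first bound holds on every admissible curve, however short. The second holds on curves with parameter range $[d,1-d]$, for any small fixed $d>0$. The image of a good branch contains such a curve again.

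Change variables on each branch and use induction on $n$. The set of $u$ whose itinerary begins with $w_1\dots w_n$ then has length at most
\begin{equation*}
[1+o(1)]\textstyle\prod_i[q_{w_i}+o(1)].
\end{equation*}
On a curve with range $[d,1-d]$, its length is at least
\begin{equation*}
(1-2d)\textstyle\prod_i[q_{w_i}-d-o(1)].
\end{equation*}

Let $Q$ be a small box in the left lobe around $r=r_1$, $\theta=\pi$, $\rho=0$, $V=0$, $z=1/2$. Its segments in the $r$ direction are flat. Apart from two end pieces of length $O(\eta)$, each segment consists of full exit intervals. On each of these, $du/dr_0$ and the volume density are constant up to a factor $1+o(1)$. Fubini's theorem transfers the two bounds to $P(W)$. Taking first $d$ and then $\eta$ small proves (ii) and the upper bound in (iii).

For (i), choose at each step a good branch with the prescribed letter and keep the preimage of $[d,1-d]$. This gives nested nonempty compact intervals, and a common point has the required itinerary.

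For the rest of (iii), note that exact grazing, $a=0$, affects only countably many points of each segment. All other points have infinite itineraries. Apply the upper bound with $\varepsilon^2$ in place of $\varepsilon$. By Hoeffding's inequality for independent trials,
\begin{equation*}
P(|l/n-q|>\varepsilon)\le2(1+\varepsilon^2)^ne^{-2n\varepsilon^2}.
\end{equation*}
This is summable, and the Borel--Cantelli lemma gives the frequency. By Eqs.~(\ref{root}) and (\ref{slope}), the tangent to a segment has length at least $c\sqrt\eta\,(C\eta)^{-n}$ after $n$ cycles. The flow leaves the landing plane with speed at least $2k$, so the same growth holds at fixed time. Each cycle lasts at most $C/\eta$, which gives the Lyapunov exponent.

It remains to prove (i) and (ii) for $b>0$. Fix $\eta$, and trim each good branch to the preimage of $[d/2,1-d/2]$. Both overshoots are then at least $cd\eta^2$. In both lobes, the trimmed branch is also at a distance at least $cd\eta^2$ in $r_0$ from the ends of its exit interval. The earlier maxima $M_n$ that are close to $1$ are monotone, with slopes bounded away from zero, and stay below $1$ on that interval. They therefore miss $1$ by at least $cd\eta^2$.

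For small $b$, these trajectories meet the layer $|x|\le b$ only at their two crossings. There the extra term $k[\sat(x/b)-s]$ points in the direction of crossing, so $|\dot x|$ is bounded below. Take $x$ as the independent variable in the layer. The equations are then bounded and Lipschitz in the other variables, uniformly in $b$, on an interval of length $2b$. For a given incoming curve, the outgoing curve at $|x|=b$ thus differs from the relay landing curve by $O(b)$ in the Lipschitz norm. The constant depends only on $\eta$ and $d$.

For $b<b_0$, the outgoing curve is again flat and obeys Eq.~(\ref{root}) with at most doubled error bounds. We include such curves among the admissible ones, since nothing else about them was used. Equations (\ref{rule}), (\ref{slope}) and (\ref{down}) persist, and the image of each trimmed branch covers $[d,1-d]$. The proofs of (i) and (ii) apply unchanged. This completes the proof of the theorem. $\square$

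We now show that DBMDs with the properties (R) and (L) exist.

\textit{Proposition.} Conditions (\ref{A}), (R) and (L) hold, with a suitable $m_*$, on a nonempty open set of circuit and device parameters. This set contains arbitrarily strong rectifiers for which $\min\bar r$ and $T_1/T_2$ are arbitrarily small. It also contains a device for every $(\alpha,\beta)$ that satisfies (\ref{A}).

\textit{Proof.} The only equality required is $\bar r(T_1)=1$ at a nondegenerate maximum. Since $E>0$, it is restored after any $C^1$-small change of Eq.~(\ref{avg}) by adjusting $m_*$. This proves openness, and it allows us to check (R) in a limit.

Suppose that the device responds linearly in the right lobe, with admittance $Y(z)$ at the frequency $\omega$, and that the hyperbolic sine is linearized. Then
\begin{equation*}
G_+=r\sigma(z),\quad \sigma=\tfrac12(m\re B-\ell),\quad \ell=\re(BY),
\end{equation*}
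and $H_+=-\Gamma g(z)$. Here $\Gamma$ is the scale of the set rate, and $g>0$ if $\langle v_e\rangle>V_c$.

Suppose also that the only critical point of the loss $\ell$ is a nondegenerate maximum at $z_0$, slightly below $1$. For $\ell(1)<m_*\re B<\ell(z_0)$, the growth rate $\sigma$ is negative exactly between two Hopf points $z_a<z_b$. Define $\Gamma$ and $z_c<z_a$ by
\begin{equation}\label{area}
\int_{z_b}^1\frac\sigma g\,dz=\Gamma\ln\frac1{r_1},\qquad \int_{z_c}^{z_b}\frac\sigma g\,dz=0 .
\end{equation}
In both examples below, $\ell$ tends to a strictly increasing function as $z_0\to1$. Hence $\int_0^{z_b}\sigma/g\,dz>0$ for $z_0$ close to $1$, and $z_c>0$ exists.

The amplitude is $\bar r=r_1\exp(\Gamma^{-1}\int_z^1\sigma/g\,dz)$. It touches $1$ at $z_b$, has a minimum at $z_a$, and crosses $1$ at $z_c$, with $D_1=D_2=1/r_1$. This is the behavior required in (R). As $m_*\re B\downarrow\ell(1)$, we have $z_b\to1$ and $\Gamma\to0$, so that $\min\bar r\to0$ and $T_1/T_2\to0$.

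For the rectifying example, use units in which $x$ and $j$ are the voltage and the current of the device. Let $\chi$ be small. Take $\alpha=5$, and $\beta<9$ such that $\re B=\chi^2$. Take $j=j_0(e^{v_s/\nu}-1)$, an ohmic tunnel resistance $R_t$, and
\begin{gather*}
j_0=\chi^{3/2},\qquad C_e=C_t=\chi,\qquad V_c=1/4,\\
R_e=z+2-z_0,\qquad R_t=e^{z/2}/2 .
\end{gather*}
Both resistances fall during the set process, as in Ref.~\cite{Solan}. With the Schottky contact shorted,
\begin{equation*}
Y=\frac1{R_e+R_t}+i\omega\chi\frac{R_e^2+R_t^2}{(R_e+R_t)^2}+O(\chi^2).
\end{equation*}
The ratio $R_e/R_t\ge2$ has its only critical point at $z_0$, a nondegenerate maximum. As $\chi\to0$, $\ell/\chi$ converges in $C^2$ to a positive function of this ratio with positive derivative. Thus $\ell$ has the required shape. At $r=r_1$ we have $v_e\ge4/9-O(\chi)>V_c$, so $F_+<0$ and $g>0$.

For $r\le1$, the linear current is at least $-O(\chi^2)>-j_0/2$. The true current obeys
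\begin{equation*}
\nu\,dj/dt=(j+j_0)\big[\dot x-(2j-v_e/R_e-v_t/R_t)/\chi\big],
\end{equation*}
with $v_e+v_t=x-\nu\ln(1+j/j_0)$. For $\nu\to0$ this is a smooth slow-fast system, with $j$ fast and $v_e-v_t$ and the phase slow. Its critical manifold is attracting for $j>-j_0$ and carries the linear response. Compact parts of such a manifold, and the flow on them, persist smoothly in $\nu$ and in the parameters \cite{Fenichel}. The periodic response thus converges to the linear one, in $C^1$ with respect to $(r,z)$. Taking $\nu$ small, and $V_e$ large at fixed $\mu_+/V_e$, proves (R).

To check (L), let $x\le0$, and let $Z$ be the periodic convolution $j\mapsto v_e+v_t$. Its kernel is positive, and $Z1=R_e+R_t=:R_d$. Its Fourier multipliers have positive real parts, so $\langle\phi Z\phi\rangle\ge R_d\langle\phi\rangle^2$. Where $j>0$, we have $Zj=x-v_s<0$. Since $j\ge-j_0$, the positive part $j_+$ satisfies $Zj_+\le R_dj_0$ there. Hence
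\begin{equation*}
R_d\langle j_+\rangle^2\le\langle j_+Zj_+\rangle\le R_dj_0\langle j_+\rangle ,
\end{equation*}
and $\langle|j|\rangle\le2j_0$, uniformly in $\nu$. It follows that $G_-(r,1)=\frac12m_*r\re B+O(\chi^{3/2})>0$, because $m_*\re B$ is of order $\chi$. Also $v_e,v_t=O(j_0/\chi)=O(\chi^{1/2})$. Thus $v_r+v_e-V_c<0$ and $F_->0$ for all $z$, which proves (L). The ratio of forward to reverse current is at least of order $\chi^{-3/2}$.

For general $(\alpha,\beta)$, take $V_c=0$ and let $V_0\to0$ at fixed $\mu_\pm V_0$. The device becomes linear in the $C^1$ sense, with a Schottky resistance $R_s(z)$ that we choose exponentially increasing. Take $C_e=C_t=2C_d$ and large constant $R_e=3R_t$. Then $\ell$ is $C^2$-close to
\begin{equation*}
\omega C_d\,\frac{y\re B+|\im B|}{1+y^2},\qquad y=\omega C_dR_s(z).
\end{equation*}
For $y>0$ this function has a single critical point, a nondegenerate maximum, which we place at $z_0$. For $r\le1$, $sv_e$ has a mean close to $3/4$ and an amplitude below $2/3$. The mean of $sv_s$ is positive, and $G_-=G_+$. These facts give the remaining signs in (R) and (L). $\square$

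All estimates in the theorem are locally uniform in the parameters. Statements (i) and (ii) therefore hold on a nonempty open set of parameters of Eq.~(\ref{model}) with $B_p>0$.

In the linear limit used above, the duration and the probability of a TSS have the closed forms
\begin{equation}\label{closed}
\frac{T_2}{\eta}=\frac1{\eta\Gamma}\int_{z_c}^1\frac{dz}{g},\qquad
q=\frac{\omega^3r_1^4T_1^2}{64\pi k^2G_0}\,\frac{(m_*-m)^2}{\eta},
\end{equation}
where we used $E=T_1\re B/2$ and $\kappa=2k\re B/(\omega r_1)$. The trajectory leaves at $z_c$, beyond the destabilizing Hopf point $z_a$. The second relation in Eq.~(\ref{area}) is the familiar entry-exit rule \cite{Neishtadt87}, here valid for every TSS of the sequence.

In summary, we have shown that the Chua circuit with a DBMD can produce silent states in any order, and that they occur asymptotically as independent trials. The overshoot at the preceding change of lobe decides between escape and capture. Grazing and slow spiralling redistribute this overshoot in every cycle, while the reset erases the memory. The chaos thus selects which visits fall silent, and the device fixes their duration. This proves and quantifies, in the weak-loading regime, the picture proposed in Ref.~\cite{Birkoben}.

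The result requires a steep diode, a fast reset and operation near the Hopf threshold. We do not claim that it covers the component values of the experiment. For $b>0$, nearly grazing trajectories are not controlled, so the almost-sure statements in (iii) are established only for the relay. The geometric waiting times and the quadratic onset in Eq.~(\ref{q}) can be tested by varying the outer slope of Chua's diode.

\end{document}
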